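\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\Ad}{\mathit{Ad}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ka}{\kappa}
\newcommand{\vphi}{\varphi}
\newcommand{\Chi}{\chi_{\C_+}}

\begin{document}

\title{Optimal structures for quasi-normal eigenvalues of 1-D wave equations; a short proof by feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
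\maketitle

\begin{abstract}
We consider resonances of the 1-D wave equation in a medium whose structure $B$ satisfies $0\le b_1\le B(x)\le b_2$. By a theorem of Karabash, a structure that produces a resonance of minimal decay for a given frequency is piecewise constant, has only the values $b_1$ and $b_2$, and switches between them according to the phase of the resonant mode. We give a short proof of this theorem in its full generality. The structure is perturbed by a feedback law with one complex parameter. Brouwer's theorem in the disc selects the parameter. Green's identity then forces the perturbation to vanish, and this vanishing is the switching rule. Nothing is differentiated with respect to $B$ or to the spectral parameter, and the multiplicity of the resonance plays no role.
\end{abstract}

\noindent MSC-classes: 49R05, 78M50, 34B24, 47H10

\section{Introduction}

The design of optical and mechanical resonators with small radiative loss leads to optimization problems for complex eigenvalues. For a layered resonator that is open at one end, the eigenvalue problem is
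\begin{gather}
y''(x)+\ka^2B(x)y(x)=0,\qquad 0<x<1, \label{e ep}\\
y'(0)=0,\qquad y'(1)+\ii\ka y(1)=0. \label{e bc}
\end{gather}
The function $B$, called the \emph{structure}, is a permittivity or the density of a string. It is taken from the admissible family
\[
\Ad:=\{B\in L^\infty_\R(0,1)\ :\ b_1\le B\le b_2\ \text{a.e.}\},
\qquad 0\le b_1\le b_2<\infty,\quad b_2>0 .
\]
A number $\ka\in\C\setminus\{0\}$ is a \emph{quasi-eigenvalue} (or resonance) of $B$ if (\ref{e ep})--(\ref{e bc}) has a nonzero solution, called a \emph{mode}. We write $K(B)$ for the set of such $\ka$. The numbers $\re\ka$ and $\im\ka$ are the frequency and the decay rate. \emph{The problem is to describe the admissible structures that give the least decay rate at a prescribed frequency.}

The computations in \cite{KS08,HBKW08} suggested that such structures consist of layers of the two extreme materials. Karabash \cite{K13} proved this and showed that the layers are determined by a nonlinear eigenvalue problem. The main obstacle in \cite{K13} is that a quasi-eigenvalue may be multiple, and then it need not be a differentiable function of $B$. The proof there follows the splitting of a multiple eigenvalue under two-parameter perturbations, by means of the Weierstrass preparation theorem and Puiseux series. It then excludes intermediate values of $B$, excludes accumulation of switch points, and locates the switch points, with modifications for $b_1=0$.

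A shorter, partly sketched account of that method is given in \cite{K13b}. In \cite{KLV17}, perturbation theory is combined with convex analysis to treat variable constraints, two-side open resonators, and all nonimaginary boundary points of the set of attainable quasi-eigenvalues. Osting and Weinstein \cite{OW13} study a related problem in dimensions 1, 2 and 3; their theorem on finitely many layers concerns symmetric 1-D structures with a simple optimal resonance. Karabash, Koch and Verbytskyi \cite{KKV20} obtain the switching rule for $b_1>0$ from the Pontryagin maximum principle, applied to a minimum-time problem on the Riemann sphere. They return to the minimal decay problem through controllability results, and this reduction is complete when $0<b_1<1<b_2$ (in our notation).

The aim of the present paper is to prove the theorems of \cite{K13} without perturbation theory for eigenvalues, separation of convex sets, or the maximum principle. Instead of following an eigenvalue while the structure varies, we fix an unattainable value $z$ near $\ka$ and vary the structure alone. If $\vphi$ is the mode of $B$, the new structure is $B+\im(\zeta\vphi u)$ truncated to $[b_1,b_2]$. Here $\zeta$ runs over the unit disc and $u$ is the solution that corresponds to the \emph{new} structure. With this feedback, Green's identity has a definite sign exactly, so there is no remainder to estimate. The whole argument is the proof of Proposition \ref{p key}.

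The ingredients have a history. A truncated feedback combined with an exact increment formula is the basis of the improvement algorithms of Krotov \cite{KF83} and Srochko \cite{S00} in optimal control; see \cite[Sec.~3.4]{MP19} for bilinear systems. Brouwer's theorem is a usual step in proofs of the maximum principle. The monotonicity of the phase of a mode is known from \cite{K13,K13b,OW13}. The existence of optimizers follows by the compactness argument of \cite{K51,HS86,K13}. Zero frequency, for which see also \cite{KLV17b}, is treated here by classical Sturm comparison. What appears to be new is the use of a disc of feedback laws to obtain the optimality condition for a resonance.

Section \ref{s main} states the results and records the elementary properties of modes. Section \ref{s feedback} contains the feedback argument. The theorems are deduced from it in Sections \ref{s proofs} and \ref{s switch}. No result of the papers above is used in the proofs.

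\medskip
\textbf{Notation}. We put $\C_+=\{z:\im z>0\}$, $\R_\pm=\{x\in\R:\pm x>0\}$, and $\T=\{z:|z|=1\}$. The indicator function of $\C_+$ is $\Chi$. Structures that agree a.e.\ are identified. Solutions belong to $W^{2,\infty}(0,1)$ and satisfy their equations a.e.

\section{Optimal structures and the main results}\label{s main}

For $\ka\in K(B)$, we denote by $\vphi$ the mode normalized by $\vphi(0)=1$. Note that $\vphi(1)\ne0$, since otherwise (\ref{e bc}) would give $\vphi(1)=\vphi'(1)=0$. Put
\[
K(\Ad):=\bigcup_{B\in\Ad}K(B),\qquad
\I(\alpha):=\inf\{\im\ka\ :\ \ka\in K(\Ad),\ \re\ka=\alpha\},
\]
where $\inf\emptyset=+\infty$.

\begin{prop}\label{p closed}
$K(\Ad)$ is a closed subset of $\C$ and is contained in $\C_+$.
\end{prop}

Hence $\I(\alpha)$ is positive, and it is attained whenever it is finite. The same is true of the least decay rate over a compact range of frequencies.

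\begin{defn}
A structure $B\in\Ad$ is \emph{optimal for the frequency} $\alpha\in\R$ if $\I(\alpha)<\infty$ and $\alpha+\ii\I(\alpha)\in K(B)$.
\end{defn}

The next three theorems contain Theorems 2.4, 2.5, 2.6 and 5.2 of \cite{K13}. The first is the main one.

\begin{thm}\label{t step}
Every structure that is optimal for some $\alpha\in\R$ coincides a.e.\ with a step function that has finitely many jumps and takes values in $\{b_1,b_2\}$.
\end{thm}

\begin{thm}\label{t zero}
If $b_2\le1$, then $\I(0)=+\infty$. If $b_2>1$, then
\[
\I(0)=\beta_0:=\frac1{2\sqrt{b_2}}\log\frac{\sqrt{b_2}+1}{\sqrt{b_2}-1},
\]
and $B\equiv b_2$ is the unique optimal structure for the frequency $0$.
\end{thm}

For $B\in\Ad$, let $a$ be the largest number in $[0,1]$ such that $B=0$ a.e.\ on $(0,a)$. In particular, $a=0$ if $b_1>0$.

\begin{thm}\label{t nonlin}
Let $b_1<b_2$, let $B$ be optimal for $\alpha\in\R$, and let $\ka=\alpha+\ii\I(\alpha)$.
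\begin{itemize}
\item[(i)] There is a mode $y$ such that $B=b_1+(b_2-b_1)\Chi(y^2)$ a.e. Thus $y$ is a nonzero solution of the nonlinear equation
\[
y''+\ka^2\bigl[b_1+(b_2-b_1)\Chi(y^2)\bigr]y=0
\]
with the boundary conditions (\ref{e bc}).
\item[(ii)] If $\alpha\ne0$, there is $\omega\in[-\pi,\pi)$ with the following property. In $(a,1)$, the jumps of $B$ from $b_1$ to $b_2$ are precisely the points where $\vphi^2\in e^{\ii\omega}\R_+$, and the jumps from $b_2$ to $b_1$ are precisely the points where $\vphi^2\in e^{\ii\omega}\R_-$.
\end{itemize}
\end{thm}

\subsection{Properties of modes and the proof of Proposition \ref{p closed}}

\begin{lem}\label{l mode}
Let $B\in\Ad$ and $\ka=\alpha+\ii\beta\in K(B)$. Then $\beta>0$, and the following holds.
\begin{itemize}
\item[(i)] If $\alpha=0$, then $\vphi$ is real and $\vphi\ge1$.
\item[(ii)] If $\alpha\neq0$, then $a<1$, $\vphi=1$ on $[0,a]$, and $\vphi$ has no zeros. A continuous branch $\xi$ of $\arg\vphi^2$ satisfies $\alpha\,\xi'<0$ on $(a,1]$.
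\end{itemize}
\end{lem}

\begin{proof}
(i) Here $\vphi''=\beta^2B\vphi$, so $\vphi$ is real and is convex as long as it is positive. Hence $\vphi\ge1$ and $\vphi'\ge0$. Since $\vphi'(1)=\beta\vphi(1)$ and $\ka\ne0$, we get $\beta>0$.

(ii) Integrating $(\overline\vphi\vphi')'=|\vphi'|^2-\ka^2B|\vphi|^2$ gives
\begin{equation}\label{e flux}
\im\bigl(\overline{\vphi(x)}\vphi'(x)\bigr)=-2\alpha\beta\int_0^xB|\vphi|^2\dd s .
\end{equation}
At $x=1$ the left side equals $-\alpha|\vphi(1)|^2\ne0$. So $\beta>0$ and $a<1$. Clearly $\vphi=1$ on $[0,a]$. For $x>a$ the integral in (\ref{e flux}) is positive, by the definition of $a$ and because $\vphi\ne0$ near $a$. Hence $\vphi(x)\neq0$, and $\xi'=2\im(\overline\vphi\vphi')/|\vphi|^2$ has the sign of $-\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p closed}]
The inclusion in $\C_+$ is part of Lemma \ref{l mode}. A number $\ka$ belongs to $K(B)$ if and only if some continuous $\vphi$ satisfies
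\begin{equation}\label{e int}
\vphi(x)=1-\ka^2\int_0^x(x-s)B\vphi\dd s,\qquad
\vphi(1)+\ii\ka\int_0^1B\vphi\dd s=0 ;
\end{equation}
for $\ka=0$ these two equalities are incompatible. Let $B_n\in\Ad$, $\ka_n\in K(B_n)$, and $\ka_n\to\ka$. By Gronwall's inequality, the normalized modes $\vphi_n$ are bounded in $W^{2,\infty}$. Along a subsequence, $\vphi_n$ converges uniformly (Arzel\`a--Ascoli) and $B_n$ converges weakly* to some $B\in\Ad$ (Banach--Alaoglu). Passing to the limit in (\ref{e int}) gives $\ka\in K(B)$.
\end{proof}

\section{Feedback perturbations of a structure}\label{s feedback}

We use two textbook facts.
\begin{itemize}
\item[(F1)] \emph{Brouwer's theorem.} A continuous map of the closed unit disc into itself has a fixed point.
\item[(F2)] \emph{Existence and continuous dependence for ODEs} (see \cite[Ch.~I]{H80}). Let $f(x,u,p)\in\C$ be defined for $x\in[0,1]$, $u\in\C$, $p\in\C^2$ and be measurable in $x$. Suppose that, uniformly in $x$, it is Lipschitz in $(u,p)$ on bounded sets and satisfies $|f|\le C(p)|u|$ with a continuous $C$. Then the problem $u''=f(x,u,p)$, $u(0)=1$, $u'(0)=0$ has a unique solution on $[0,1]$, and $u(1)$, $u'(1)$ are continuous in $p$.
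\end{itemize}

Let $P(t):=\min\{b_2,\max\{b_1,t\}\}$ be the truncation to $[b_1,b_2]$. If $b\in[b_1,b_2]$ and $t\in\R$, then $P(b+t)-b$ lies between $0$ and $t$. Therefore
\begin{equation}\label{e P}
\bigl(P(b+t)-b\bigr)\,t\ \ge\ \bigl(P(b+t)-b\bigr)^2 .
\end{equation}

\begin{prop}\label{p key}
Let $B\in\Ad$ and $\ka\in K(B)$. If $\ka$ is not an interior point of $K(\Ad)$, then there is $\zeta\in\T$ such that, almost everywhere,
\begin{equation}\label{e rule}
B=b_2\ \text{ where }\ \im(\zeta\vphi^2)>0,\qquad
B=b_1\ \text{ where }\ \im(\zeta\vphi^2)<0 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. The feedback.} For $z,\zeta\in\C$, consider the nonlinear initial value problem
\begin{equation}\label{e fb}
u''+z^2Au=0,\quad A:=P\bigl(B+\im(\zeta\vphi u)\bigr),\qquad u(0)=1,\quad u'(0)=0 .
\end{equation}
Since $P$ is bounded and Lipschitz, (F2) applies with $p=(z,\zeta)$. So (\ref{e fb}) has a unique solution $u$ on $[0,1]$, and
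\[
G(z,\zeta):=-\ka^{-2}\vphi(1)\bigl[u'(1)+\ii z\,u(1)\bigr]
\]
is continuous on $\C^2$. The function $A$ always belongs to $\Ad$. If $z\neq0$ and $G(z,\zeta)=0$, then $u$ is a mode of $A$, because $\vphi(1)\ne0$. In that case $z\in K(\Ad)$.

\emph{Step 2. The choice of $\zeta$.} Take nonzero $z_n\notin K(\Ad)$ with $z_n\to\ka$. By Step 1, $G(z_n,\cdot)$ has no zeros. By (F1), the map
\[
\zeta\ \mapsto\ -\ii\,\frac{\overline{G(z_n,\zeta)}}{|G(z_n,\zeta)|},\qquad |\zeta|\le1,
\]
has a fixed point $\zeta_n$. It lies on $\T$ and satisfies $\zeta_nG(z_n,\zeta_n)=-\ii|G(z_n,\zeta_n)|$. So any limit point $\zeta\in\T$ of the sequence $\zeta_n$ satisfies
\begin{equation}\label{e sign}
\im\bigl(\zeta G(\ka,\zeta)\bigr)\le0 .
\end{equation}

\emph{Step 3. Green's identity.} Let $u$ and $A$ be given by (\ref{e fb}) with this $\zeta$ and with $z=\ka$. Then
\[
(\vphi u'-\vphi'u)'=-\ka^2(A-B)\vphi u .
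\]
Integrating and using $\vphi'(0)=u'(0)=0$ and $\vphi'(1)=-\ii\ka\vphi(1)$, we get $G(\ka,\zeta)=\int_0^1(A-B)\vphi u\dd x$. Now (\ref{e sign}) and (\ref{e P}) give
\[
0\ \ge\ \int_0^1(A-B)\,\im(\zeta\vphi u)\dd x\ \ge\ \int_0^1(A-B)^2\dd x .
\]
Hence $A=B$ a.e., and so $u=\vphi$. The definition of $A$ becomes $B=P\bigl(B+\im(\zeta\vphi^2)\bigr)$ a.e., which is (\ref{e rule}).
\end{proof}

\section{Proofs of Theorems \ref{t step} and \ref{t zero}}\label{s proofs}

\subsection{The case $\alpha\ne0$}\label{ss nonzero}

Let $B$ be optimal for $\alpha\ne0$ and let $\ka=\alpha+\ii\I(\alpha)$. The points $\ka-\ii/n$ are not in $K(\Ad)$. So Proposition \ref{p key} gives $\zeta=e^{\ii\theta}$ for which (\ref{e rule}) holds. By Lemma \ref{l mode} (ii),
\begin{equation}\label{e sin}
\im(\zeta\vphi^2)=|\vphi|^2\sin(\theta+\xi),\qquad |\vphi|>0,
\end{equation}
where $\xi$ is continuous and strictly monotone on $[a,1]$. Hence $\im(\zeta\vphi^2)$ has finitely many zeros in $[a,1]$. They divide $(a,1)$ into finitely many intervals, and on each of them (\ref{e rule}) gives $B=b_1$ a.e.\ or $B=b_2$ a.e. Finally, if $a>0$, then $B=0=b_1$ a.e.\ on $(0,a)$. This proves Theorem \ref{t step} for $\alpha\ne0$. \qed

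\subsection{The case $\alpha=0$}

Let $B\in\Ad$ and $\ii\beta\in K(B)$. By Lemma \ref{l mode}, $\beta>0$ and $\vphi\ge1$. For $v(x):=\cosh(\beta\sqrt{b_2}\,x)$ we have $(\vphi v'-\vphi'v)'=\beta^2(b_2-B)\vphi v$. Since $\vphi'(1)=\beta\vphi(1)$, integration gives
\[
\vphi(1)v(1)\Bigl[\sqrt{b_2}\tanh\bigl(\beta\sqrt{b_2}\bigr)-1\Bigr]=\beta\int_0^1(b_2-B)\vphi v\dd x .
\]
So $\sqrt{b_2}\tanh(\beta\sqrt{b_2})\ge1$, with equality only if $B\equiv b_2$. This forces $b_2>1$ and $\beta\ge\beta_0$, and $\beta=\beta_0$ only if $B\equiv b_2$. Conversely, if $b_2>1$, then $\cosh(\beta_0\sqrt{b_2}\,x)$ is a mode of $B\equiv b_2$ with the quasi-eigenvalue $\ii\beta_0$. This proves Theorem \ref{t zero}, and with it the remaining case of Theorem \ref{t step}. \qed

\section{The proof of Theorem \ref{t nonlin}: the nonlinear equation and the switch points}\label{s switch}

(i) If $\alpha=0$, then $B\equiv b_2$ and $\vphi\ge1$, so $y=e^{\ii\pi/4}\vphi$ has the required property. If $\alpha\ne0$, take $\zeta=e^{\ii\theta}$ from Section \ref{ss nonzero} and put $y=e^{\ii\theta/2}\vphi$, so that $y^2=\zeta\vphi^2$. On $(a,1)$ the function $\im y^2$ has finitely many zeros, and (\ref{e rule}) gives $B=b_1+(b_2-b_1)\Chi(y^2)$ a.e. If $a>0$, then $B=b_1\ne b_2$ a.e.\ on $(0,a)$. By (\ref{e rule}), $\im y^2\le0$ there, so the same formula holds.

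(ii) Since $\xi$ is strictly monotone, the function (\ref{e sin}) changes sign at each of its zeros in $(a,1)$. These zeros are therefore exactly the jumps of $B$ in $(a,1)$. If $\alpha<0$, then $\xi$ increases, so the sign changes from $-$ to $+$ where $\zeta\vphi^2\in\R_+$ and from $+$ to $-$ where $\zeta\vphi^2\in\R_-$. If $\alpha>0$, then $\xi$ decreases and the two rays are interchanged. In both cases the statement holds with $e^{\ii\omega}=-(\sgn\alpha)\,\overline\zeta$. \qed

\begin{rem}
For $\alpha\ne0$, optimality was used only to see that $\ka$ is not an interior point of $K(\Ad)$. So the conclusions of Theorems \ref{t step} and \ref{t nonlin} hold for every $B\in\Ad$ and every $\ka\in K(B)\setminus\ii\R$ on the boundary of $K(\Ad)$. For the present boundary conditions and constraints, this recovers the extension to boundary points obtained in \cite{KLV17}.
\end{rem}

\end{document}
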